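\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Conditioning the lookdown particle system on coexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\'enard proved that, under a ratio condition on survival probabilities, a
Generalized Fleming--Viot process conditioned on the coexistence of $K$ types in
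the remote future is a product type $h$-transform. He conjectured that this
condition is equivalent to coming down from infinity, and that in general the
$h$-transform arises by conditioning the $K$ frequencies to stay away from zero.
We answer both questions, in the wider class of $\Xi$-Fleming--Viot processes.
First, we give a necessary and sufficient condition for the convergence, together
with its exponential rate. For $\Lambda$-Fleming--Viot processes this proves the
first conjecture when $\Lambda\{1\}=0$, and shows that it fails without this
restriction. Second, we construct the particle system conditioned to keep $K$
frequencies above $\eps$ after time $T$, and prove that it converges to the
$h$-transform as $T\to\infty$ or as $\eps\to0$, whether or not the coalescent
comes down from infinity.
\end{abstract}

\maketitle

\section{Introduction}

A neutral population without mutation loses its genetic diversity in the long
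run, and it is an old problem to describe it on the rare event that several types
persist. For the Wright--Fisher diffusion the answer goes back to Kimura
\cite{Ki}, see also Lambert \cite{La}. For Generalized Fleming--Viot (GFV)
processes, in which one individual may beget a positive fraction of the
population, H\'enard \cite{He13} approached the problem through the lookdown
particle system $X$ of Donnelly and Kurtz \cite{DK}. He placed the types
$1,\dots,K$ on the $K$ lowest levels and erased the reproduction events involving
at least two of these levels. The frequencies of the resulting system $X^h$ form
the $h$-transform of the GFV process $R$ by $\e^{r_Kt}\prod_{i\le K}R_t\{i\}$,
where $r_K$ is the rate of the erased events.

The purpose of this paper is to determine in which sense, and for which
reproduction mechanisms, $X^h$ is the system $X$ conditioned on coexistence.

Here is what is known. Let $L(t)$ be the number of levels that have to be
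inspected at time $t$ in order to see the types $1,\dots,K$. Theorem 2.8 of
\cite{He13} states that $X$, conditioned on the presence of these types at time
$t$, converges to $X^h$ as $t\to\infty$, provided that
\begin{equation}\label{ratio}
\lim_{t\to\infty}
\frac{\P(L(t)<\infty\mid L(0)=K+1)}{\P(L(t)<\infty\mid L(0)=K)}=0 .
\end{equation}
This hypothesis is checked there when $\sum_j1/r_j<\infty$. Two questions are left
open for $K\ge2$. Remark 2.10 of \cite{He13} conjectures that \eqref{ratio} is
equivalent to the property (CDI) that $L$ reaches $\infty$ in finite time, which
corresponds to the associated $\Lambda$-coalescent coming down from infinity.
Remark 2.11 predicts that, without \eqref{ratio}, $X^h$ is still $X$ conditioned
on the null event $\{\liminf_{t\to\infty}\prod_{i\le K}R_t\{i\}>0\}$.

We answer both questions. We allow for simultaneous multiple births, so that the
genealogy is a $\Xi$-coalescent, and we obtain convergence in total variation.
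\begin{itemize}
\item Let $\e^{-\lambda t}$ be the probability that the coalescent still has
infinitely many blocks at time $t$. We prove in Theorem \ref{criterion} that
\eqref{ratio} is necessary as well as sufficient for the convergence, that it
holds if and only if $r_K\le\lambda$, and that the exponential rate of convergence
is $\min(r_{K+1},\lambda)-r_K$. For $\Lambda$-coalescents, this proves the
conjecture when $\Lambda\{1\}=0$, and provides counterexamples when
$\Lambda\{1\}>0$. For $\Xi$-coalescents, the answer may depend on $K$.
\item We prove in Theorem \ref{macro} that, for small $\eps$, the system may be
conditioned to keep the $K$ frequencies above $\eps$ at all times after $T$, and
that the conditioned system converges to $X^h$ when $T\to\infty$, and also when
$\eps\to0$. These events exhaust the null event above. No assumption of coming down
from infinity is made, so the result covers the Bolthausen--Sznitman coalescent and
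the coalescents with dust, for which conditioning on mere presence has no effect.
\end{itemize}

The first result rests on the duality between $L$, called the fixation line, and
the block counting process, due to H\'enard \cite{He15} and extended by Gaiser and
M\"ohle \cite{GM}. We also use a submultiplicativity argument which \cite{He15}
attributes to Limic. The laws of absorption and fixation times are studied, under
the assumption of coming down from infinity, by M\"ohle \cite{Mo} and by Blancas,
Gonz\'alez Casanova, Hummel and Palau \cite{BGHP}. Conditioning on fixation in a
lookdown model with a seed bank is treated in \cite{FGN}.

The second result is the harder one. The transition laws of $R$ may be purely
atomic, so that criteria for quasi-stationarity based on minorization, such as
\cite{CV}, are not directly available, and the killing at the threshold $\eps$ is
discontinuous. We use instead the monotonicity of the particle system in each
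type, through the splitting argument of Dubins and Freedman \cite{DF}. The killing
is then treated as a small perturbation, with a strong and a weak norm, an idea
borrowed from Keller and Liverani \cite{KL}.

The particle system is constructed in Section \ref{construction}, and Section
\ref{htransform} contains the estimates on the $h$-transform. The criterion is
proved in Section \ref{strict} and applied in Section \ref{applications}. Section
\ref{section3} deals with the second question.

\section{Conditioning on coexistence}

\subsection{The lookdown particle system with simultaneous multiple births}
\label{construction}

We write $[n]=\{1,\dots,n\}$, and $\cP_\infty$ for the set of partitions of
$\N=\{1,2,\dots\}$. The blocks $\pi_1,\pi_2,\dots$ of $\pi\in\cP_\infty$ are ranked
by least element, $\#\pi$ is their number, and $\alpha^\pi(j)$ is the rank of the
block containing $j$. Thus $\alpha^\pi(j)\le j$, and $\alpha^\pi$ maps $[n]$ onto
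$[\#\pi_{|[n]}]$. We call $\pi$ \emph{trivial on $[n]$} if $\pi_{|[n]}$ consists of
singletons.

Let $\mu$ be a measure on $\cP_\infty$ which is invariant under finite
permutations, gives no mass to the partition into singletons, and satisfies
\[
r_n:=\mu(\pi\text{ is not trivial on }[n])<\infty,\qquad n\ge1 .
\]
These are the rate measures of the $\Xi$-coalescents of \cite{Sc00b}. The setting
of \cite{He13}, which we call the \emph{$\Lambda$-case}, is
$\mu=c\mu^k+\int_{(0,1]}\nu(dx)\varrho_x$. Here $\mu^k$ gives mass one to each
partition made of one doubleton and singletons, $\varrho_x$ is the law of the
partition whose only non-singleton block contains each integer independently with
probability $x$, and $\Lambda(dx)=c\delta_0(dx)+x^2\nu(dx)$ is finite.

Let $\cN$ be a Poisson measure on $\R\times\cP_\infty$ with intensity
$dt\,\mu(d\pi)$. For $a\le b$, define $\alpha_{a,b}$ on $[n]$ as
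$\alpha^{\pi^1}\circ\dots\circ\alpha^{\pi^p}$, where $\pi^1,\dots,\pi^p$ are, in
chronological order, the atoms in $(a,b]$ which are not trivial on $[n]$. This is
consistent in $n$, and $\alpha_{a,c}=\alpha_{a,b}\circ\alpha_{b,c}$. The integer
$\alpha_{a,b}(j)$ is the level at time $a$ of the ancestor of the particle at level
$j$ at time $b$. One has $\alpha_{0,t}=\alpha^{\Pi_t}$ for an exchangeable
partition $\Pi_t$, distributed as the coalescent at time $t$, see
\cite[Section 4.2]{Be}. We set $N^n_t=\#(\Pi_t)_{|[n]}$ and $N_t=\#\Pi_t$.

Fix $2\le K\le K'$ and $E=[K']$. Let $R_0$ be a random probability measure on $E$,
independent of $\cN$. Given $R_0$ and $\cN$, let $(X_0(j),j\in\N)$ be i.i.d.\ with
law $R_0$. The lookdown particle system is
\[
X_t=X_0\circ\alpha_{0,t},\qquad t\ge0,
\]
and $(\F_t)$ is its filtration. Each $X_t$ is exchangeable, and the de Finetti
measures $(R_t,t\ge0)$ form a Markov process, the $\Xi$-Fleming--Viot process, of
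which we take a c\`adl\`ag version. We refer to \cite{DK} for the $\Lambda$-case,
to \cite{Fo,Gu} for the general case, and to \cite{BBMST} for a variant of the
construction.

Put $h(x)=\prod_{i=1}^Kx\{i\}$. We assume throughout that
\begin{equation}\label{standing}
\E\,h(R_0)>0\qquad\text{and}\qquad\mu(\#\pi\ge K)>0 .
\end{equation}

\begin{rem}
In the $\Lambda$-case, the second assumption means $\Lambda([0,1))>0$. It cannot be
dropped. If it fails, every reproduction event destroys coexistence, and the
conditionings below just forbid these events, without forcing the $K$ types onto
the $K$ lowest levels.
\end{rem}

A partition with at least $k$ blocks, which are not all singletons, induces on
some set of $k+1$ integers a partition with exactly $k$ blocks. By countable
additivity and exchangeability, it follows that
\begin{equation}\label{pattern}
\mu(\#\pi\ge k)>0\ \Longrightarrow\ \mu(\pi_{|[k+1]}=\sigma)>0
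\text{ for each partition $\sigma$ of $[k+1]$ with $k$ blocks.}
\end{equation}
For $j>k$, let $q_{k,j}=\mu(\#\pi\ge k,\ \min\pi_k=j)$, so that
$\sum_{j>k}q_{k,j}\le r_k$. Using \eqref{pattern} with $k=K$ and the doubletons
$\{K,K+1\}$ and $\{1,2\}$, we get
\begin{equation}\label{gap}
\Delta:=r_{K+1}-r_K>0\qquad\text{and}\qquad q_{K,K+1}>0 .
\end{equation}

Finally, let $L(t)=\inf\{n:\ [K]\subset X_t([n])\}\in\{K,K+1,\dots,\infty\}$. Since
$X_t([n])=X_0([N^n_t])$, we have the duality
\begin{equation}\label{duality}
L(t)\le n\iff L(0)\le N^n_t .
\end{equation}

\subsection{The product type $h$-transform}\label{htransform}

\subsubsection{Results}

Let $\P^h$ be the probability under which $X_0$ has its law given $\{L(0)=K\}$, and
$\cN$ is an independent Poisson measure whose intensity is restricted to the
partitions trivial on $[K]$. Under $\P^h$, the system $X$ is the system $X^h$ of
the Introduction. Let $B_t$ be the event that all the atoms in $(0,t]$ are trivial
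on $[K]$. Then $B_t=\{N^K_t=K\}$ and $\P(B_t)=\e^{-r_Kt}$. In the $\Lambda$-case,
the first two assertions below are Lemmas 2.3 and 2.4 of \cite{He13}.

\begin{lem}\label{basic}
On $\F_t$, we have $\P^h=\P(\,\cdot\mid L(t)=K)$. The process $\e^{r_Kt}h(R_t)$ is
a martingale under $\P$, in the filtration of $R$. For each $t$, we have
$\inf_{u\le t}h(R_u)>0$, $\P^h$-a.s.
\end{lem}

We shall run the system from arbitrary configurations $\xi\in E^\N$, all with the
same Poisson measure. Set $X^\xi_t=\xi\circ\alpha_{0,t}$, and
\[
R^\xi_t\{i\}=\liminf_{n\to\infty}\frac1n\#\{j\le n:\ X^\xi_t(j)=i\}.
\]
For $\eps\in(0,1)$ and integers $0\le a\le b$ and $k\ge1$, define the events
\[
G^\xi_{a,b}=\big\{R^\xi_u\{i\}\ge\eps\text{ for all $i\le K$ and all rational }
u\in[a,b]\big\},\qquad I^\xi_k=G^\xi_{k-1,k}.
\]
Let $\cS=\{\xi\in E^\N:\ \xi([K])=[K]\}$. Under $\P^h$, this set is preserved by
the dynamics.

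\begin{lem}\label{stationary}
Under $\P^h$, the formula $\bar\xi(j)=\lim_{m\to\infty}\alpha_{-m,0}(j)$ defines a
random element of $\cS$, independent of the atoms at positive times. The law
$\varpi$ of $X^{\bar\xi}_t$ does not depend on $t\ge0$.
\end{lem}

The next Lemma says that the events $G^\xi_{a,b}$ forget the initial configuration,
although they depend discontinuously on the frequencies.

\begin{lem}\label{forget}
There exist $C<\infty$ and $\theta_0\in(0,1)$ such that, for all $\eps$, all
$\xi,\xi'\in\cS$ and all integers $0\le\ell\le a\le b$,
\[
\P^h\big(G^\xi_{a,b}\setminus G^{\xi'}_{a,b}\big)\le C\theta_0^\ell
\qquad\text{and}\qquad
\P\big(G^\xi_{a,b}\setminus G^{\xi'}_{a,b}\,\big|\,B_\ell\big)\le C\theta_0^\ell .
\]
\end{lem}

\begin{lem}\label{small}
Let $\beta=\beta(\eps)$ be the supremum over $k\ge1$ of the probabilities
$\P^h((I^{\bar\xi}_k)^c)$ and $\P^h((I^{X_0}_k)^c)$. Then $\beta(\eps)\to0$ as
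$\eps\to0$.
\end{lem}

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{basic}]
By \eqref{duality}, $\{L(t)=K\}$ is the intersection of the independent events
$\{L(0)=K\}$ and $B_t$. Conditioning on $B_t$ erases the atoms in $(0,t]$ which are
not trivial on $[K]$. This is the first assertion. De Finetti's theorem gives
$\P(L(t)=K)=K!\,\E h(R_t)$, whence $\E h(R_t)=\e^{-r_Kt}\E h(R_0)$. As this holds
for any initial law, the second assertion follows from the Markov property.
Finally, $h(R_t)>0$ a.s.\ on $\{L(t)=K\}$, and a non-negative c\`adl\`ag martingale
is a.s.\ bounded away from zero on $[0,t]$ on the event that it is positive at
time $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{stationary}]
The law of $\Pi_t$ under $\P^h$ is its law under $\P(\,\cdot\mid B_t)$, which is
invariant under the finite permutations preserving the set $[K]$. Therefore, for
$i\le K<j$,
\begin{equation}\label{escape}
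\P^h(\alpha_{0,t}(j)>K)=\P^h(N^{K+1}_t=K+1)=\e^{-\Delta t},\qquad
\P^h(\alpha_{0,t}(j)=i)=\frac{1-\e^{-\Delta t}}{K}.
\end{equation}
The sequence $\alpha_{-m,0}(j)$ is non-increasing in $m$. It equals $j$ if
$j\le K$, and by \eqref{escape} it a.s.\ enters $[K]$ for any $j$. Hence
$\bar\xi\in\cS$. Moreover $X^{\bar\xi}_t=\lim_m\alpha_{-m,t}$, whose law does not
depend on $t$.
\end{proof}

We need some notation for the next two proofs. Fix $i\le K$. For $y\in[0,1]$, let
$\chi_y\in\{0,1\}^\N$ be given by $\chi_y(j)=\ind_{\{j=i\}}$ for $j\le K$, and
$\chi_y(j)=\ind_{\{U_j\le y\}}$ for $j>K$, where the $U_j$ are i.i.d.\ uniform on
$(0,1)$ and independent of $\cN$. Under $\P^h$, the sequence
$\chi_y\circ\alpha_{0,1}$ agrees with $\chi_y$ on $[K]$, and it is exchangeable
above $K$: indeed it is obtained by colouring independently the blocks of $\Pi_1$
which do not meet $[K]$. Let $\Gamma(y,\cdot)$ be the law of its frequency of ones.
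The kernel $\Gamma$ preserves non-decreasing functions. By de Finetti's theorem and
induction, $\chi_y\circ\alpha_{0,m}$ is distributed under $\P^h$ as $\chi_Y$, with
an independent $Y$ of law $\Gamma^m(y,\cdot)$.

The configuration $\bar\xi$ is exchangeable above $K$, being the limit of
$\min(\alpha_{-m,0},K+1)$. Let $\bar Y$ be its frequency of type $i$. The law of
$\bar Y$ is invariant for $\Gamma$, and its mean is $1/K$ by \eqref{escape}.

\begin{proof}[Proof of Lemma \ref{forget}]
Permuting the types $1,\dots,K$ in $\xi$ does not change $G^\xi_{a,b}$, so we may
assume that $\xi$ and $\xi'$ are the identity on $[K]$. For $\chi\in\{0,1\}^\N$,
let $H(\chi)$ be the event that the lower frequency of ones in
$\chi\circ\alpha_{0,u}$ is at least $\eps$ for all rational $u\in[a,b]$. This event
increases with $\chi$. Both $\ind_{\{\xi=i\}}$ and $\ind_{\{\xi'=i\}}$ lie between
$\chi_0$ and $\chi_1$, so $G^\xi_{a,b}\setminus G^{\xi'}_{a,b}$ is contained in the
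union over $i\le K$ of the events $H(\chi_1)\setminus H(\chi_0)$.

Under either probability of the statement, the atoms in $(0,\ell]$ are distributed
as under $\P^h$ and are independent of the later ones. Integrating out the later
atoms, we see that it suffices to prove
\begin{equation}\label{monotone}
\E^h\big[g(\chi_1\circ\alpha_{0,\ell})-g(\chi_0\circ\alpha_{0,\ell})\big]
\le C\theta_0^\ell
\end{equation}
uniformly over the non-decreasing measurable $g:\{0,1\}^\N\to[0,1]$.

If $\mu(\#\pi>K)=0$, then under $\P^h$ the atoms occur at rate $\Delta$ and have
$K$ blocks. After the first of them, $\alpha_{0,\ell}$ takes its values in $[K]$,
so the left side of \eqref{monotone} is at most $\e^{-\Delta\ell}$.

Assume now that $\mu(\#\pi>K)>0$. We claim that $\bar Y$ is not a.s.\ constant.
Otherwise $\Gamma(1/K,\cdot)$ would be a Dirac mass. But by \eqref{pattern}, with
positive $\P^h$-probability the block of rank $K+1$ of $\Pi_1$ contains both $K+1$
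and $K+2$, and then a.s.\ it has positive frequency. On this event, the frequency
of ones in $\chi_{1/K}\circ\alpha_{0,1}$ changes with the value of
$\chi_{1/K}(K+1)$. This is a non-degenerate Bernoulli variable, independent of
$\Pi_1$ and of the other coordinates, and the claim follows.

Choose $y_*$ such that $\bar Y<y_*$ and $\bar Y>y_*$ both have positive
probability. Let $Y^-_m$ and $Y^+_m$ be the frequencies of ones in
$\chi_0\circ\alpha_{-m,0}$ and $\chi_1\circ\alpha_{-m,0}$. Then
$Y^-_m\le\bar Y\le Y^+_m$, and $\E^h(Y^+_m-Y^-_m)=\e^{-\Delta m}$ by
\eqref{escape}. Hence there exist $m\ge1$ and $p\in(0,1)$ such that
\[
\Gamma^m(1,[0,y_*])\ge p\qquad\text{and}\qquad\Gamma^m(0,[y_*,1])\ge p .
\]
For a non-decreasing $f$ on $[0,1]$, this gives
$\Gamma^mf(1)\le pf(y_*)+(1-p)f(1)$ and $\Gamma^mf(0)\ge pf(y_*)+(1-p)f(0)$. Thus
$\Gamma^m$ contracts the oscillation of non-decreasing functions by the factor
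$1-p$. The left side of \eqref{monotone} equals $\Gamma^\ell f(1)-\Gamma^\ell f(0)$
with $f(y)=\E g(\chi_y)$, so it is at most $(1-p)^{\lfloor\ell/m\rfloor}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{small}]
Let $x$ be a probability on $E$ with $h(x)>0$, and let $\xi$ be the identity on
$[K]$ and i.i.d.\ with law $x$ above $K$. Lemma \ref{basic} with $R_0=x$ shows that
\begin{equation}\label{positive}
\inf\big\{R^\xi_u\{i\}:\ i\le K,\ u\in[0,1]\text{ rational}\big\}>0,
\qquad\P^h\text{-a.s.}
\end{equation}
In particular $\Gamma(y,\{0\})=0$ for $y\in(0,1)$, and then for $y=1$ by
monotonicity. Also $\Gamma(0,\{0\})<1$ by \eqref{escape}. By invariance,
$\P^h(\bar Y=0)=\P^h(\bar Y=0)\,\Gamma(0,\{0\})$, so $\bar Y>0$ a.s. As this holds
for each $i\le K$, we may apply \eqref{positive} conditionally on the de Finetti
measure of $\bar\xi$. Hence
$\P^h((I^{\bar\xi}_k)^c)=\P^h((I^{\bar\xi}_1)^c)\to0$ as $\eps\to0$.

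For fixed $k$, we have $\P^h((I^{X_0}_k)^c)\to0$ by Lemma \ref{basic}. This
convergence is uniform in $k$, because Lemma \ref{forget} gives
$\P^h((I^{X_0}_k)^c)\le\P^h((I^{\bar\xi}_1)^c)+C\theta_0^{k-1}$.
\end{proof}

\subsection{A necessary and sufficient condition}\label{strict}

\subsubsection{Results}

Let $A_t=\{h(R_t)>0\}$ be the event of coexistence at time $t$. It a.s.\ coincides
with $\{L(t)<\infty\}$. Set $u_k(t)=\P(N_t\ge k)$ for $k\in\N$, and $u_\infty=0$.
By \eqref{duality} applied from time $s$,
\begin{equation}\label{markov}
\P(A_t\mid\F_s)=u_{L(s)}(t-s),\qquad s\le t .
\end{equation}
Thus \eqref{ratio} reads $u_{K+1}(t)/u_K(t)\to0$.

The range of $\alpha_{0,t+v}=\alpha_{0,t}\circ\alpha_{t,t+v}$ is infinite if and
only if both factors are onto. So the non-increasing function $\P(N_t=\infty)$ is
multiplicative in $t$, and there is a constant $\lambda\in[0,\infty]$ such that
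\[
\P(N_t=\infty)=\e^{-\lambda t},\qquad t>0 .
\]
The coalescent comes down from infinity when $\lambda=\infty$, and stays infinite
when $\lambda=0$. We write $\|P-P'\|_s=\sup_{A\in\F_s}|P(A)-P'(A)|$.

\begin{theo}\label{criterion}
The following assertions are equivalent.
\begin{itemize}
\item[(i)] $r_K\le\lambda$.
\item[(ii)] Condition \eqref{ratio} holds.
\item[(iii)] For every $s\ge0$, $\|\P(\,\cdot\mid A_t)-\P^h\|_s\to0$ as
$t\to\infty$.
\item[(iv)] For every $s\ge0$, the law of $R_s$ given $A_t$ converges weakly, as
$t\to\infty$, to the law of $R_s$ under $\P^h$.
\end{itemize}
When they hold, we have for every $s\ge0$
\begin{equation}\label{rate}
\lim_{t\to\infty}-\frac1t\log\|\P(\,\cdot\mid A_t)-\P^h\|_s
=\min(r_{K+1},\lambda)-r_K .
\end{equation}
\end{theo}

The proof relies on the following description of the survival probabilities.

\begin{lem}\label{decay}
For $k\ge2$, we have $-t^{-1}\log u_k(t)\to\min(r_k,\lambda)$ as $t\to\infty$. If
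$r_k<\min(r_{k+1},\lambda)$, then $\e^{r_kt}u_k(t)$ increases to a finite limit.
\end{lem}

\subsubsection{Proofs}

\begin{proof}[Proof of Lemma \ref{decay}]
If the range of $\alpha_{0,t}\circ\alpha_{t,t+v}$ has at least $k$ elements, so do
the ranges of both factors. If the second factor is onto, the range is that of the
first one. Therefore
\begin{equation}\label{submult}
\e^{-\lambda v}u_k(t)\le u_k(t+v)\le u_k(t)\,u_k(v),\qquad t\ge0,\ v>0 .
\end{equation}
Suppose that the first atom after time $0$ which is not trivial on $[k]$ is
$(\tau,\pi)$, with $\tau\le t$. Then $N_t\ge k$ if and only if $\#\pi\ge k$ and the
range of $\alpha_{\tau,t}$ contains $\min\pi_k$. This yields
\begin{equation}\label{firstjump}
\e^{r_kt}u_k(t)=1+\sum_{j>k}q_{k,j}\int_0^t\e^{r_kv}u_j(v)\,dv
\le1+r_k\int_0^t\e^{r_kv}u_{k+1}(v)\,dv .
\end{equation}
By submultiplicativity, $\lambda_k=\lim_t-t^{-1}\log u_k(t)$ exists and
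$\lambda_k\ge-\log u_k(1)$. As $u_k(1)$ decreases to $\e^{-\lambda}$, we get
$\liminf_k\lambda_k\ge\lambda$. By \eqref{firstjump},
$\lambda_k\ge\min(r_k,\lambda_{k+1})$. Since $(r_k)$ is non-decreasing, iteration
gives $\lambda_k\ge\min(r_k,\lambda_j)$ for all $j>k$, and so
$\lambda_k\ge\min(r_k,\lambda)$. The reverse inequality follows from
$u_k(t)\ge\max(\e^{-r_kt},\e^{-\lambda t})$. If $r_k<\lambda_{k+1}$, the last
integral in \eqref{firstjump} is bounded in $t$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
By \eqref{markov} and Lemma \ref{basic}, the law $\P(\,\cdot\mid A_t,L(s)=K)$
equals $\P^h$ on $\F_s$, for $s\le t$. Since $\P^h(L(s)>K)=0$, we obtain
\begin{equation}\label{exact}
\|\P(\,\cdot\mid A_t)-\P^h\|_s=\P(L(s)>K\mid A_t)
=\frac{\E[u_{L(s)}(t-s);\,L(s)>K]}{\E[u_{L(s)}(t-s)]}.
\end{equation}
The events $\{L(s)=K\}$ and $\{L(s)=K+1\}$ have positive probability, by
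\eqref{standing} and \eqref{duality}, and $u_k$ is non-increasing in $k$. So the
ratio of \eqref{exact} to $u_{K+1}(t-s)/u_K(t-s)$ stays between two positive
constants as $t$ varies. This proves that (ii) and (iii) are equivalent. Together
with Lemma \ref{decay}, it also proves \eqref{rate} under (i). Clearly (iii)
implies (iv).

We prove that (i) implies (ii). If $r_K<\lambda$, this follows from Lemma
\ref{decay} and \eqref{gap}. Assume that $r_K=\lambda$, so that $\lambda<r_{K+1}$.
Conditioning on the range of $\alpha_{t,t+v}$, and writing $N^\infty_t=N_t$, we have
\[
u_{K+1}(t+v)=\sum_{1\le n\le\infty}\P(N_v=n)\,\P(N^n_t\ge K+1).
\]
For finite $n$, exchangeability and the bound $u_{K+1}(t)\ge\e^{-\lambda t}$ give
\[
\P(N^n_t\ge K+1)\le\binom n{K+1}\e^{-r_{K+1}t}=o(u_{K+1}(t)).
\]
Moreover $\P(N^n_t\ge K+1)\le u_{K+1}(t)$ for all $n$. By dominated convergence,
$u_{K+1}(t+v)/u_{K+1}(t)\to\e^{-\lambda v}$. In other words, the function
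$f(t)=\e^{\lambda t}u_{K+1}(t)$ satisfies $f(t-v)/f(t)\to1$ for each $v$. Now
\eqref{firstjump}, \eqref{gap} and Fatou's lemma yield
\[
\frac{u_K(t)}{u_{K+1}(t)}\ge q_{K,K+1}\int_0^t\frac{f(t-v)}{f(t)}\,dv
\longrightarrow\infty .
\]

It remains to prove that (iv) implies (i). By Lemma \ref{small}, there is $\eta>0$
such that $\P^h(h(R_s)>\eta)\ge1/2$ for all integers $s\ge0$. On the other hand, by
\eqref{markov}, Lemma \ref{basic} and \eqref{submult}, for all $t\ge s$,
\[
\P(h(R_s)>\eta\mid A_t)
\le\frac{\P(h(R_s)>\eta)\,u_K(t-s)}{\P(L(0)=K)\,u_K(t)}
\le\frac{\e^{(\lambda-r_K)s}}{\eta\,\P(L(0)=K)} .
\]
If $r_K>\lambda$, the right side is less than $1/2$ for large $s$. As $\{h>\eta\}$
is open, (iv) fails.
\end{proof}

\subsection{Applications}\label{applications}

\subsubsection{The $\Lambda$-case}

We use two known facts on a $\Lambda$-coalescent with $\Lambda\{1\}=0$. It either
comes down from infinity or stays infinite \cite[Proposition 23]{Pi99}. The first
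case occurs if and only if $\sum_{j\ge2}1/\gamma_j<\infty$, see \cite{Sc00a}, where
\[
\gamma_j=c\binom j2+\int_{(0,1)}\big(jx-1+(1-x)^j\big)\,\nu(dx).
\]

\begin{cor}\label{lambda}
In the $\Lambda$-case, the assertions of Theorem \ref{criterion} hold if and only
if $\sum_{j\ge2}1/\gamma_j<\infty$. Then, for each $s\ge0$, there is
$c_s\in(0,\infty)$ such that
\[
\|\P(\,\cdot\mid A_t)-\P^h\|_s\sim c_s\,\e^{-(r_{K+1}-r_K)t},\qquad t\to\infty .
\]
If $\Lambda\{1\}=0$, condition \eqref{ratio} is equivalent to {\rm(CDI)}. For $c=0$
and $\nu=\delta_{1/2}+\delta_1$, property {\rm(CDI)} holds and \eqref{ratio} fails.
\end{cor}

\begin{proof}
Let $\lambda^0$ and $r^0_K$ be the constants associated with the restriction of
$\Lambda$ to $[0,1)$. Then $\lambda=\nu\{1\}+\lambda^0$ and $r_K=\nu\{1\}+r^0_K$,
with $\lambda^0\in\{0,\infty\}$ and $0<r^0_K<\infty$. So $r_K\le\lambda$ if and
only if $\lambda^0=\infty$, which is the first assertion. In that case
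$\lambda=\infty$, and $(r_k)$ is strictly increasing by \eqref{pattern}. By Lemma
\ref{decay}, each $\e^{r_kt}u_k(t)$ has a positive and finite limit, and the
asymptotics follow from \eqref{exact}. Finally, (CDI) means $\P(A_t)\to0$, which by
\eqref{markov} and Lemma \ref{decay} amounts to $\lambda>0$. If $\nu\{1\}=0$, this
is $\lambda^0=\infty$. In the last example $\lambda=1<r_K$.
\end{proof}

\begin{rem}
The criterion is strictly weaker than the sufficient condition
$\sum_j1/r_j<\infty$ of \cite{He13}. For $\Lambda(dx)=\log(1/x)\,dx$, the rate
$r_j$ is of order $j\log j$, while $\gamma_j$ is of order $j(\log j)^2$.
\end{rem}

\subsubsection{A phase transition}

Let $\varrho'$ be the law of the partition of $\N$ into two blocks by fair coin
tossing, and take $\mu=a\varrho'+b\varrho_{1/2}$ with $a,b>0$. Then
\[
\lambda=a,\qquad r_2=a/2+b/4,\qquad r_3=a+b/2 .
\]
For $K=2$, the conditioned system converges to $X^h$ if and only if $b\le2a$, and
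at $b=2a$ the convergence is slower than any exponential. For $K=3$, it never
converges to $X^h$. Thus, outside the $\Lambda$-case, condition \eqref{ratio} may
depend on $K$, and may hold for a coalescent which keeps infinitely many blocks
during a positive time.

\section{Conditioning on macroscopic coexistence}\label{section3}

\subsection{Statement of the results}

When $\lambda=0$, we have $A_t=A_0$ a.s.: no type ever disappears, although its
frequency may become very small. We therefore ask for more than presence. For
$\eps\in(0,1)$ and integers $0\le T\le t$, set
\[
A^\eps_{T,t}=\big\{R_u\{i\}\ge\eps\text{ for all $i\le K$ and all }u\in[T,t]\big\}.
\]
This event a.s.\ coincides with $G^{X_0}_{T,t}$, and
\[
\Big\{\liminf_{t\to\infty}\prod_{i=1}^KR_t\{i\}>0\Big\}
=\bigcup_{\eps>0}\ \bigcup_{T\ge0}\ \bigcap_{t\ge T}A^\eps_{T,t}.
\]
The next Theorem gives a precise meaning to conditioning on this null event, and
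identifies the result with $X^h$. Its only assumption is \eqref{standing}.

\begin{theo}\label{macro}
There exist $\eps_0>0$ and $\theta\in(0,1)$ such that the following holds, where
$0<\eps\le\eps_0$, $s\ge0$, and $T\le t$ are non-negative integers.
\begin{itemize}
\item[(i)] The events $A^\eps_{T,t}$ have positive probability. As $t\to\infty$,
the laws $\P(\,\cdot\mid A^\eps_{T,t})$ converge in total variation on each $\F_s$.
We denote the limit by $\P^{\eps,T}$.
\item[(ii)] There is a constant $C_{s,\eps}$ such that, for all $T$,
\[
\sup_{t\ge T}\|\P(\,\cdot\mid A^\eps_{T,t})-\P^h\|_s\le C_{s,\eps}\,\theta^T .
\]
In particular, $\|\P^{\eps,T}-\P^h\|_s\to0$ as $T\to\infty$.
\item[(iii)] For each $T$, including $T=0$, we have $\|\P^{\eps,T}-\P^h\|_s\to0$ as
$\eps\to0$.
\end{itemize}
\end{theo}

Taking $t=T$ in (ii), we see that conditioning on $\{\min_{i\le K}R_t\{i\}\ge\eps\}$
at a single remote time also leads to $X^h$, at an exponential rate.

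\begin{rem}
The threshold has to be small. Take $K=K'=2$, $R_0$ uniform, $c=0$,
$\nu=\delta_{3/4}$ and $1/4<\eps\le1/2$. After each reproduction event one of the
two frequencies is at most $1/4$. So $A^\eps_{T,t}$ is the event that no
reproduction occurs before $t$, and the conditioned process is constant.
\end{rem}

\begin{rem}
We put the threshold on each frequency because Lemma \ref{forget} uses
monotonicity one type at a time. A threshold on the product $h(R_u)$ gives another
exhaustion of the same null event, which we do not treat.
\end{rem}

\subsection{Proofs}

With $\theta_0$ as in Lemma \ref{forget}, fix $\kappa\in(0,1)$ such that
$\e^{\kappa r_K}\theta_0^{1-\kappa}<1$, and set
\[
\theta=\max\big(\e^{-\kappa\Delta},\ \e^{\kappa r_K}\theta_0^{1-\kappa}\big)<1 .
\]
Note that $\theta\ge\max(\theta_0,\e^{-\Delta})$. The constants denoted by $C$ do
not depend on $\eps$, and those denoted by $C_\eps$ may. All times are now
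integers. For $\xi\in\cS$ and $m,n\ge0$, define
\[
w_{m,n}(\xi)=\e^{r_K(m+n)}\,\P\big(G^\xi_{m,m+n}\big),\qquad w_n=w_{0,n}.
\]
Our task is to show that these functions are almost constant on $\cS$. We first
check that the configurations outside $\cS$ are negligible.

\begin{lem}\label{outside}
If $\xi\notin\cS$, then $\P(G^\xi_{t,t})\le\eps^{-K}\e^{-r_{K+1}t}$.
\end{lem}

\begin{proof}
Let $P_1,P_2,\dots$ be the frequencies of the blocks of $\Pi_t$, ranked by least
element, with $P_k=0$ for $k>N_t$. Let $Z=1-P_1-\dots-P_K$. Some type $i\le K$ is
absent from $\xi([K])$, and then $R^\xi_t\{i\}\le Z$. By Pitman's formula
\cite{Pi95}, the probability that an exchangeable partition is trivial on $[K+1]$
is $\E\prod_{k=1}^K(1-P_1-\dots-P_k)$. Hence $\E Z^K\le\e^{-r_{K+1}t}$, and
Markov's inequality concludes.
\end{proof}

We next compare two configurations by looking at the first unit interval on which
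one of them violates the threshold. For $m\ge0$ and $k\ge1$, let
\[
J_{m,k}(\xi,\xi')=\Big(\bigcap_{m<j<m+k}I^\xi_j\cap I^{\xi'}_j\Big)
\cap\big(I^\xi_{m+k}\setminus I^{\xi'}_{m+k}\big).
\]
By Lemma \ref{forget}, there is a constant $C_0$, independent of $\eps$, such that
\begin{equation}\label{Jbound}
\P^h\big(J_{m,k}(\xi,\xi')\big)\le C_0\theta^{m+k},\qquad\xi,\xi'\in\cS .
\end{equation}
For a bounded measurable function $f$ on $\cS$, set
\[
D_{m,k}f(\xi,\xi')=\E^h\big[f(X^\xi_{m+k});\,J_{m,k}(\xi,\xi')\big]
-\E^h\big[f(X^{\xi'}_{m+k});\,J_{m,k}(\xi',\xi)\big].
\]

\begin{lem}\label{expansion}
For all $\xi,\xi'\in\cS$ and $m,n\ge0$,
\begin{align}
\Big|w_{m,n}(\xi)-w_{m,n}(\xi')-\sum_{k=1}^nD_{m,k}w_{n-k}(\xi,\xi')\Big|
&\le C\eps^{-K}\theta^{m+n},\label{exp1}\\
\Big|w_{n+1}(\xi)-\E^h\big[w_n(X^\xi_1);\,I^\xi_1\big]\Big|
&\le C\eps^{-K}\theta^n.\label{exp2}
\end{align}
\end{lem}

\begin{proof}
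Let $t=m+n$ and $\ell=\lfloor(1-\kappa)t\rfloor$. The event
$G^\xi_{m,t}\setminus G^{\xi'}_{m,t}$ contains the disjoint events
\[
O_k=B_{m+k}\cap J_{m,k}(\xi,\xi')\cap G^\xi_{m+k,t},\qquad1\le k\le n .
\]
By the Markov property at time $m+k$,
\[
\e^{r_Kt}\,\P(O_k)=\E^h\big[w_{n-k}(X^\xi_{m+k});\,J_{m,k}(\xi,\xi')\big].
\]
We claim that the rest of $G^\xi_{m,t}\setminus G^{\xi'}_{m,t}$ is contained in
$O'\cup O''$, where
\[
O'=B_\ell^c\cap G^\xi_{t,t},\qquad
O''=B_\ell\cap\big(G^\xi_{\ell\vee m,t}\setminus G^{\xi'}_{\ell\vee m,t}\big).
\]
This is clear if $n=0$. If $n\ge1$, let $k\ge1$ be the first integer for which
$I^{\xi'}_{m+k}$ fails. If $B_\ell$ fails, we are in $O'$. If $B_\ell$ holds, we
are in $O_k$ when $m+k\le\ell$, and in $O''$ when $m+k>\ell$.

On $B_j^c$, two of the $K$ lowest levels carry the same type at time $j$, so
$X^\xi_j\notin\cS$. We decompose $O'$ according to the first $j$ for which $B_j$
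fails, and apply Lemma \ref{outside} at time $j$. As $t-\ell\ge\kappa t$, we get
\[
\e^{r_Kt}\,\P(O')
\le\e^{r_Kt}\sum_{j=1}^\ell\e^{-r_K(j-1)}\eps^{-K}\e^{-r_{K+1}(t-j)}
\le C\eps^{-K}\e^{-\kappa\Delta t}.
\]
Since $\ell>(1-\kappa)t-1$, Lemma \ref{forget} gives
\[
\e^{r_Kt}\,\P(O'')\le C\e^{r_K(t-\ell)}\theta_0^\ell
\le C\big(\e^{\kappa r_K}\theta_0^{1-\kappa}\big)^t .
\]
Both bounds are at most $C\eps^{-K}\theta^t$. Exchanging $\xi$ and $\xi'$ and
subtracting, we obtain \eqref{exp1}.

The difference in \eqref{exp2} equals
$\e^{r_K(n+1)}\P(B_1^c\cap G^\xi_{0,n+1})$. By Lemma \ref{outside} applied at time
$1$, it is at most $\e^{r_K}\eps^{-K}\e^{-\Delta n}$.
\end{proof}

We now solve these approximate renewal equations.

\begin{lem}\label{spectral}
There is $\eps_0>0$ with the following property. For each $\eps\le\eps_0$, there
exist $z_\eps\in[1,1/\theta)$, $c_\eps>0$ and a bounded function $F_\eps\ge0$ on
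$\cS$ such that
\[
z_\eps^nw_n\longrightarrow c_\eps F_\eps\quad\text{uniformly on }\cS,
\qquad\text{and}\qquad\inf_{n\ge0}z_\eps^n\,\varpi(w_n)>0 .
\]
Moreover, $\eta(\eps):=\sup_{s\ge0}\E^h|F_\eps(X_s)-1|$, where $s$ ranges over the
integers, is at most $1/2$ and tends to $0$ as $\eps\to0$.
\end{lem}

\begin{proof}
\emph{Step 1: operator bounds.} For $k\ge1$, define
\[
D_kf(\xi)=\int D_{0,k}f(\xi,\xi')\,\varpi(d\xi'),\qquad
\varkappa(f)=\E^h\big[f(X^{\bar\xi}_1);\,(I^{\bar\xi}_1)^c\big],
\]
and
\[
a_k=\min(\beta,C_0\theta^k),\qquad
a_k(\xi)=\min\big(\P^h((I^\xi_k)^c),C_0\theta^k\big).
\]
By the definition of $\beta$ and the Markov property,
\begin{equation}\label{means}
|\varkappa(f)|\le\beta\|f\|_\infty,\qquad
\int a_k(\xi)\,\varpi(d\xi)\le a_k,\qquad\E^h[a_k(X_s)]\le a_k .
\end{equation}
In the first term of $D_kf(\xi)$, the event $I^{\bar\xi}_k$ fails. By
\eqref{Jbound}, this term is at most $a_k\|f\|_\infty$ in modulus. In the second
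term, $I^\xi_k$ fails, and $f$ is evaluated at $X^{\bar\xi}_k$, which has law
$\varpi$. Therefore
\begin{equation}\label{Dbound}
|D_kf(\xi)|\le a_k\|f\|_\infty+\min\big(a_k(\xi)\|f\|_\infty,\ \varpi(|f|)\big).
\end{equation}

Fix $\rho\in(\theta,1)$, and then $\delta\in(0,1)$ such that
$\sum_{k\ge1}\rho^{-k}\min(\delta,C_0\theta^k)\le1/4$. We equip the complex bounded
measurable functions on $\cS$ with the norm
\[
\|f\|=\max\big(\delta\|f\|_\infty,\ \varpi(|f|)\big),
\]
which is equivalent to the uniform norm. If $\|f\|\le1$, then \eqref{means} and
\eqref{Dbound} give $\varpi(|D_kf|)\le2a_k/\delta$ and
$\delta\|D_kf\|_\infty\le a_k+\min(\delta,C_0\theta^k)$. Thus
\[
\|D_k\|\le2a_k/\delta+\min(\delta,C_0\theta^k).
\]
By Lemma \ref{small} and dominated convergence, $\sum_k\rho^{-k}a_k\to0$ as
$\eps\to0$. We choose $\eps_0$ such that, for $\eps\le\eps_0$,
\begin{equation}\label{choice}
\frac2\delta\sum_{k\ge1}\rho^{-k}a_k\le\frac14
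\qquad\text{and}\qquad2\beta<\delta(1-\rho).
\end{equation}
Call a function \emph{regular} if it is analytic in a neighbourhood of the closed
disc $\{|z|\le1/\rho\}$. The series $D(z)=\sum_{k\ge1}D_kz^k$ is regular, and
$\|D(z)\|\le1/2$ on the disc. So $(\mathrm{Id}-D(z))^{-1}$ is regular, and so are
\[
F(z)=(\mathrm{Id}-D(z))^{-1}\ind\qquad\text{and}\qquad
g(z)=1-z+z\,\varkappa(F(z)).
\]
On the disc we have $\|F(z)\|\le2$, hence $\|F(z)\|_\infty\le2/\delta$. On its
boundary,
\[
|z\,\varkappa(F(z))|\le\frac{2\beta}{\rho\delta}<\frac1\rho-1\le|1-z| .
\]
By Rouch\'e's theorem, $g$ has exactly one zero $z_\eps$ in the closed disc. This
zero is simple, and $|z_\eps|<1/\rho$.

\emph{Step 2: survival under $\P^h$.} Let $p_0=\ind$ and
$p_n(\xi)=\P^h(G^\xi_{0,n})$ for $n\ge1$, and write $\bar p_n=\varpi(p_n)$.
Decomposing on the first failure as in Lemma \ref{expansion}, and using the
invariance of $\varpi$, we get the exact identities
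\[
p_n=\bar p_n\ind+\sum_{k=1}^nD_kp_{n-k},\qquad
\bar p_{n+1}=\bar p_n-\varkappa(p_n),\qquad n\ge0 .
\]
For small $z$, the first one gives
$\sum_np_nz^n=\big(\sum_n\bar p_nz^n\big)F(z)$, and the second one then gives
\[
\sum_{n\ge0}\bar p_nz^n=\frac1{g(z)} .
\]
The coefficients lie in $[0,1]$. By Pringsheim's theorem, $z_\eps$ is real and
$z_\eps\ge1$. By the residue theorem, $z_\eps^n\bar p_n$ has a positive limit.
Since $\bar p_n$ is non-increasing, it is positive for all $n$.

\emph{Step 3: survival under $\P$.} Write $\bar w_n=\varpi(w_n)$. We integrate
\eqref{exp1}, with $m=0$, against $\varpi(d\xi')$, and \eqref{exp2} against
$\varpi(d\xi)$. This yields
\[
w_n=\bar w_n\ind+\sum_{k=1}^nD_kw_{n-k}+e_n,\qquad
\bar w_{n+1}=\bar w_n-\varkappa(w_n)+e'_n,
\]
with $\|e_n\|_\infty+|e'_n|\le C_\eps\theta^n$. The generating functions of $(e_n)$
and $(e'_n)$ are therefore regular. Those of $(w_n)$ and $(\bar w_n)$ converge near
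$0$, because $w_n\le\e^{r_Kn}$. The computation of Step 2 now gives
\[
\sum_{n\ge0}\bar w_nz^n=\frac{V(z)}{g(z)},\qquad
\sum_{n\ge0}w_nz^n=\frac{V(z)}{g(z)}\,F(z)+U(z),
\]
with the regular functions $U(z)=(\mathrm{Id}-D(z))^{-1}\sum_ne_nz^n$ and
$V(z)=\bar w_0-z\varkappa(U(z))+z\sum_ne'_nz^n$. Set $F_\eps=F(z_\eps)$. By the
residue theorem, there is a constant $c_\eps$ such that
\[
|\bar w_n-c_\eps z_\eps^{-n}|+\|w_n-c_\eps z_\eps^{-n}F_\eps\|_\infty
\le C_\eps\rho^n .
\]
Keeping only the event $B_n$ in the definition of $w_n$, we see that $w_n\ge p_n$
for $n\ge1$, and clearly $w_0\ge p_1$. By Step 2, $\inf_nz_\eps^n\bar w_n>0$. As
$\rho z_\eps<1$, it follows that $c_\eps>0$, that $z_\eps^nw_n\to c_\eps F_\eps$
uniformly, and that $F_\eps\ge0$.

Finally, $F_\eps-\ind=D(z_\eps)F_\eps$. By \eqref{Dbound} and \eqref{means},
\[
\E^h|F_\eps(X_s)-1|
\le\frac2\delta\sum_{k\ge1}\rho^{-k}\big(a_k+\E^h[a_k(X_s)]\big)
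\le\frac4\delta\sum_{k\ge1}\rho^{-k}a_k .
\]
The right side is at most $1/2$ by \eqref{choice}, and tends to $0$ with $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{macro}]
Since $\|\cdot\|_s$ increases with $s$, we may take $s$ to be an integer. We shall
use the following elementary fact: if $f\ge0$ has a positive integral and $f'$ is a
probability density, then the total variation distance between the densities
$f/\!\int\!f$ and $f'$ is at most $\int|f-f'|$.

(i) We may assume $s\ge T$. Let $t=s+n$. On $\{L(s)=K\}=\{X_s\in\cS\}$, the Markov
property gives
\[
\e^{r_Kn}\,\P(A^\eps_{T,t}\mid\F_s)=\ind_{A^\eps_{T,s}}\,w_n(X_s).
\]
On $\{L(s)>K\}$, the left side is at most $\eps^{-K}\e^{-\Delta n}$, by Lemma
\ref{outside}. As $\e^{-\Delta}z_\eps\le\theta z_\eps<1$, Lemma \ref{spectral}
shows that
\begin{equation}\label{limit}
(\e^{r_K}z_\eps)^{t-s}\,\P(A^\eps_{T,t}\mid\F_s)\longrightarrow
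c_\eps\,\ind_{\{L(s)=K\}}\,\ind_{A^\eps_{T,s}}\,F_\eps(X_s)
\quad\text{in }L^\infty(\P).
\end{equation}
Take first $s=T$. The variables $w_n(X_T)$, and so $F_\eps(X_T)$, vanish outside
$A^\eps_{T,T}$. Hence the limit in \eqref{limit} has expectation
\[
c_\eps\,\P(L(T)=K)\,\E^h[F_\eps(X_T)]\ge c_\eps\,\P(L(T)=K)/2>0 .
\]
Thus $(\e^{r_K}z_\eps)^t\,\P(A^\eps_{T,t})$ has a positive limit, and the
decreasing events $A^\eps_{T,t}$ all have positive probability. We may then
normalize \eqref{limit} for any $s\ge T$. This proves (i), and shows that
$\P^{\eps,T}$ has on $\F_s$ a density with respect to $\P^h$ proportional to
$\ind_{A^\eps_{T,s}}F_\eps(X_s)$.

(iii) Again we may assume $s\ge T$. By the last statement,
\[
\|\P^{\eps,T}-\P^h\|_s
\le\E^h\big|\ind_{A^\eps_{T,s}}F_\eps(X_s)-1\big|
\le(s+1)\,\beta(\eps)+\eta(\eps).
\]
This tends to $0$ by Lemmas \ref{small} and \ref{spectral}.

(ii) Enlarging the constant, we may assume $T\ge s$. Let $m=T-s$ and $n=t-T$, and
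set
\[
f=\frac{\e^{r_K(m+n)}\,\P(A^\eps_{T,t}\mid\F_s)}{\varpi(w_{m,n})} .
\]
Keeping only the event $B_m$, and using the invariance of $\varpi$ and Lemma
\ref{spectral}, we have
\[
\varpi(w_{m,n})\ge\varpi(w_n)\ge z_\eps^{-n}/C_\eps .
\]
Lemma \ref{spectral} also gives $\|w_j\|_\infty\le C_\eps z_\eps^{-j}$ for all $j$.
Since $\theta z_\eps<1$, it follows from \eqref{exp1} and \eqref{Jbound} that, for
all $\xi,\xi'\in\cS$,
\[
|w_{m,n}(\xi)-w_{m,n}(\xi')|
\le C_\eps\sum_{k=1}^n\theta^{m+k}z_\eps^{k-n}+C_\eps\theta^{m+n}
\le C_\eps\theta^mz_\eps^{-n}.
\]
On $\{L(s)=K\}$ we have $f=w_{m,n}(X_s)/\varpi(w_{m,n})$, and therefore
$|f-1|\le C_\eps\theta^m$. On $\{L(s)>K\}$, Lemma \ref{outside} gives
$f\le C_\eps\e^{-\Delta(m+n)}z_\eps^n\le C_\eps\theta^m$. On $\F_s$, the law
$\P(\,\cdot\mid A^\eps_{T,t})$ has a density with respect to $\P$ proportional to
$f$, and $\P^h$ has density $\ind_{\{L(s)=K\}}/\P(L(s)=K)$. We conclude that
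\[
\|\P(\,\cdot\mid A^\eps_{T,t})-\P^h\|_s
\le\frac{\E\big|f-\ind_{\{L(s)=K\}}\big|}{\P(L(s)=K)}
\le\frac{C_\eps\,\theta^{T-s}}{\P(L(s)=K)},
\]
uniformly in $t\ge T$.
\end{proof}

\end{document}
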